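\documentclass[3p,onecolumn]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fj}{\mathfrak j}
\newcommand{\ft}{\mathfrak t}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{frontmatter}
\title{On invariant means and covering dimension}
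\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malliavin and Malliavin showed that the groups of continuous paths and loops in a compact Lie group carry a mean on bounded Borel functions that is invariant under a dense subgroup. Pestov and Schneider asked whether this persists for maps defined on manifolds of higher dimension. We determine exactly when it does. For a compact metrizable space $X$ and a non-abelian compact connected Lie group $K$, the group $C(X,K)$ has such a mean if and only if the covering dimension of $X$ is at most two. In that case the mean comes from a sequence of measures asymptotically invariant in total variation. Otherwise every dense subgroup, however irregular its elements, contains a finite set that preserves no mean. Both halves follow from results about finite sets of maps, stated in terms of the metric dimension of their joint image. They also show that the path group has a mean invariant under all H\"older paths of exponent $1/2$, and that the exponent cannot be lowered. We close with some questions.
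\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $G$ be a topological group and $\B(G)$ the space of bounded real Borel functions on $G$. A \emph{mean} on $\B(G)$ is a positive linear functional with value one on the function $1$. It is \emph{invariant} under $h\in G$ if it takes the same value on $f$ and on $g\mapsto f(hg)$, for every $f$. Pestov and Schneider \cite{PS} call $G$ \emph{Malliavin--Malliavin amenable}, or \emph{M--M amenable}, if some mean on $\B(G)$ is invariant under all elements of a dense subgroup. This property implies amenability, and the two agree for locally compact groups.

Such means usually come from measures. A sequence $(\nu_n)$ of Borel probability measures on $G$ is \emph{asymptotically invariant} under $h$ if $\|h\nu_n-\nu_n\|\to0$, where $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$. Any ultralimit of the sequence is then an $h$-invariant mean. The property owes its name to the following result, in which $C(X,K)$ denotes the group of continuous maps $X\to K$ with the topology of uniform convergence.

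\begin{theorem}[\cite{MM}]\label{th:MM}
Let $K$ be a compact connected Lie group and $X$ an interval or a circle. Then $C(X,K)$ carries a sequence of probability measures that is asymptotically invariant under all maps of class $C^1$.
\end{theorem}

The measures are Wiener measures of growing variance; see \cite{Pi1} for a quantitative version. Later work on the amenability of groups of maps, prompted by the question of Carey and Grundling about gauge groups \cite{CG}, has treated paths and loops of finite energy \cite{P20,P23}. Question (5)(c) in \cite[Sect.~5]{PS} asks whether the groups of maps from a compact manifold to $K$ are M--M amenable. It records Theorem \ref{th:MM} as the only known case.

For the translations by maps of a prescribed regularity we obtain the following answer.

\begin{corollary}\label{c:holder}
Let $K$ be a non-abelian compact connected Lie group, $X$ a compact Riemannian manifold, possibly with boundary, and $0<\alpha\le1$. There is a mean on $\B(C(X,K))$ invariant under all $\alpha$-H\"older maps if and only if $\dim X\le2\alpha$.
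\end{corollary}

So for paths and loops the critical exponent is $1/2$. In particular, no mean on the Borel functions on the path group is invariant under the whole group.

The definition of M--M amenability leaves the dense subgroup free. One could therefore hope to escape the obstruction in dimension three by choosing a suitable subgroup of rough maps. Our main result says that this is impossible, and that the property is decided by the topology of $X$ alone.

\begin{theorem}\label{th:main}
Let $X$ be a non-empty compact metrizable space and $K$ a non-abelian compact connected Lie group. The following are equivalent.
\begin{enumerate}
\item[$(1)$] The covering dimension of $X$ is at most two.
\item[$(2)$] Some sequence of Borel probability measures on $C(X,K)$ is asymptotically invariant under a dense subgroup.
\item[$(3)$] $C(X,K)$ is M--M amenable.
\end{enumerate}
\end{theorem}

This settles the question above for continuous maps. It also gives a positive answer, for these groups, to Question (6) of \cite{PS}, which asks whether (3) implies (2). The restriction on $K$ is needed, since an abelian group has an invariant mean on all bounded functions. As M--M amenability is preserved by continuous homomorphisms with dense image, we also get the following.

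\begin{corollary}
Let $K$ be as in Theorem \ref{th:main} and let $X$ be a compact smooth manifold with $\dim X\ge3$. None of the groups $C^k(X,K)$, $0\le k\le\infty$, or $H^k(X,K)$, $k>\dim X/2$, is M--M amenable.
\end{corollary}

Theorem \ref{th:main} and Corollary \ref{c:holder} are deduced from two results about finitely many maps.

\begin{theorem}\label{th:pos}
Let $X$ be a compact metrizable space, $K$ a compact Lie group, and $h_1,\dots,h_r\in C(X,K)$. Suppose that the image of $(h_1,\dots,h_r)\colon X\to K^r$ can be covered by $O(\delta^{-2})$ sets of diameter $\delta$, as $\delta\to0$. Then some sequence of Borel probability measures on $C(X,K)$ is asymptotically invariant under $h_1,\dots,h_r$.
\end{theorem}

Write $K^r/K$ for the quotient of $K^r$ by simultaneous conjugation, with the quotient of a bi-invariant Riemannian metric.

\begin{theorem}\label{th:neg}
Let $X$ be a compact metrizable space, $K$ a compact connected simple Lie group with trivial centre, and $h_1,\dots,h_r\in C(X,K)$. Suppose that $h_1(x),\dots,h_r(x)$ generate a dense subgroup of $K$ for every $x\in X$, and that the image of $X$ in $K^r/K$ has Hausdorff dimension greater than two. Then no mean on $\B(C(X,K))$ is invariant under $h_1,\dots,h_r$.
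\end{theorem}

Several ideas in the proofs come from earlier work. The affine action on Gaussian one-forms in Section \ref{s:pos} is the one behind the energy representation \cite{AHKMT}. Pickrell \cite{Pi2} observed that a Hilbert--Schmidt condition relevant to heat kernel measures on $C(X,K)$ holds in dimension one and fails marginally in dimension two. We cross this margin with a slowly varying covariance, in the spirit of the Mermin--Wagner argument \cite{MW} and of the use of recurrence in \cite{JNS}. A related contrast between $\Z^2$ and $\Z^3$ appears in \cite{JS}. The smoothing in Section \ref{s:jets} is a quantitative form of the passage from invariant to topologically invariant means \cite{Gr}. The plan of building test functions from the finest scale upwards, with bounds independent of the depth, was suggested by the proof of non-amenability of Thompson's group $F$ in \cite{OAI}; no result of that paper is used.

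Section \ref{s:pos} proves Theorem \ref{th:pos}. Sections \ref{s:jets} and \ref{s:witness} construct an obstruction to invariance under plane waves, and Section \ref{s:neg} transfers it to a finitely generated group, proving Theorem \ref{th:neg}. Theorem \ref{th:main} and Corollary \ref{c:holder} are derived in Section \ref{s:main}, and Section \ref{s:q} lists some questions.

\section{Asymptotically invariant measures in dimension two}\label{s:pos}

Throughout the paper, $K$ is realized as a closed subgroup of $O(d)$, and $\M$ is the space of real $d\times d$ matrices with the Hilbert--Schmidt norm $|\cdot|$. This norm is invariant under multiplication by $K$ on either side. Dyadic cubes in $\R^N$ are half-open, and $\ell(Q)$ is the side of a cube $Q$.

In this section $Y\subseteq\R^N$ is a non-empty compact set such that the family $\cQ_j$ of dyadic cubes of side $2^{-j}$ meeting $Y$ has $O(4^j)$ members. We consider a $C^2$ map $h\colon\R^N\to\M$ with $h(Y)\subseteq K$, and an integer $n\ge2$. Constants $C_h$ do not depend on $n$, constants $C_n$ do not depend on $h$, and neither depends on $j$.

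We use the dimension-free bound
\begin{equation}\label{eq:gauss}
\|\mathcal N(w,\Sigma)-\mathcal N(0,I)\|\le C\bigl(|w|+\|\Sigma-I\|_{\HS}\bigr).
\end{equation}
It follows from Pinsker's inequality and the formula for the relative entropy of two Gaussian measures. It applies to countable Gaussian families too, since the total variation distance can be computed on cylinder sets.

Choose a point $x_Q\in Q\cap Y$ for every $Q\in\bigcup_j\cQ_j$, and define a finite measure on $Y$ by
\[
\mu=\sum_{j\ge0}(j+1)^{-2}4^{-j}\sum_{Q\in\cQ_j}\delta_{x_Q}.
\]
Thus $\mu(Q)\ge(j+1)^{-2}4^{-j}$ for $Q\in\cQ_j$. Let $V=\Hom(\R^N,\M)$ and $\mathcal H=L^2(Y,\mu;V)$. Let $E_j$ be the orthogonal projection onto the functions constant on each member of $\cQ_j$. Put $D_0=E_0$ and $D_j=E_j-E_{j-1}$, so that $\sum_jD_j=I$, and set
\[
T=\sum_{j\ge0}\sigma_jD_j,\qquad \sigma_j=n(1+j/n)^{-5}.
\]
For $x\in Y$ define an orthogonal operator $\pi(x)$ on $V$ and an element $b(x)\in V$ by
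\[
(\pi(x)A)z=h(x)(Az)h(x)^{-1},\qquad b(x)z=(Dh(x)z)\,h(x)^{-1}\qquad(z\in\R^N).
\]
Both are Lipschitz in $x$. The letter $\pi$ also denotes the resulting multiplication operator on $\mathcal H$.

Let $\Xi$ be an isonormal Gaussian process on $\mathcal H$. For $Q\in\cQ_j$ define random elements $B_Q,B'_Q$ of $V$ by
\[
\langle B_Q,A\rangle=\Xi(Tv),\qquad \langle B'_Q,A\rangle=\Xi(T\pi^*v)+\langle b,v\rangle,\qquad\text{where } v=\mu(Q)^{-1}1_QA .
\]
One may think of $B_Q$ as the average over $Q$ of a random connection, and of $B'_Q$ as the average of its gauge transform.

\begin{lemma}\label{l:conn}
\begin{enumerate}
\item[$(1)$] The laws of $(B_Q)_Q$ and $(B'_Q)_Q$ are at distance at most $C_hn^{-1/2}$.
\item[$(2)$] If $j\ge1$ and $Q\in\cQ_j$, then
\[
\E|B_Q|^2\le C_n4^jj^{-8},\qquad \E|B'_Q-\pi(x_Q)B_Q-b(x_Q)|^2\le C_hC_nj^{-8}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $i<j$. In operator norm, $\pi$ is within $C_h2^{-j}$ of a multiplication operator that is constant on the members of $\cQ_{j-1}$. The latter maps the range of $D_i$ into the kernel of $D_j$. The same holds for $\pi^*$. Since $D_i$ has rank $O(4^i)$, both $D_j\pi^*D_i$ and $D_i\pi^*D_j$ have squared Hilbert--Schmidt norm at most $C_h4^{i-j}$. Also,
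\[
|\sigma_j/\sigma_i-1|\le\sigma_i/\sigma_j-1\le\frac{31(j-i)^5}{n+i}.
\]
Hence the operator
\[
U=\pi^*+\sum_{i\ne j}(\sigma_i/\sigma_j-1)D_i\pi^*D_j
\]
satisfies $\|U-\pi^*\|_{\HS}^2\le C_h\sum_i(n+i)^{-2}\le C_h/n$, and $UT=T\pi^*$. Next, $\|D_jb\|\le C_h2^{-j}$ and $\sigma_j\ge n(1+j)^{-5}$. So $w=\sum_j\sigma_j^{-1}D_jb$ has norm at most $C_h/n$, and $Tw=b$.

The two families are therefore obtained by evaluating the processes $\Xi(\cdot)$ and $\Xi(U\,\cdot)+\langle w,\cdot\rangle$ at the same vectors $Tv$. As $\|U^*U-I\|_{\HS}\le C_hn^{-1/2}$, the claim follows from \eqref{eq:gauss}.

(2) Suppose that $v$ is supported in $Q$ and $|v|\le\mu(Q)^{-1}$. Then $\|E_iv\|^2\le(i+1)^24^i$ for $i\le j$, and $\|v\|^2\le(j+1)^24^j$. The sequence $\sigma_i$ decreases and $\sigma_i\le n^6(i+1)^{-5}$, so
\[
\|Tv\|^2\le\sum_{i\le j}\sigma_i^2\|E_iv\|^2+\sigma_j^2\|v\|^2\le C_n4^jj^{-8}.
\]
This gives the first bound. For the second, apply the same estimate to $(\pi^*-\pi(x_Q)^*)v$, and use that $\pi$ and $b$ oscillate by at most $C_h2^{-j}$ on $Q\cap Y$.
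\end{proof}

Let $j_0\ge1$, to be chosen below, and $\cQ=\bigcup_{j\ge j_0}\cQ_j$. An \emph{edge of level} $j\ge j_0$ is a pair $e=(Q,Q')$ of cubes with intersecting closures, where $Q\in\cQ_j$ and $Q'\in\cQ_j\cup\cQ_{j+1}$. There are $O(4^j)$ edges of level $j$, and $z_e=x_{Q'}-x_Q$ has length $O(2^{-j})$. The compact group $\cG=K^{\cQ}$ acts on families $W=(W_e)$ of matrices by
\[
(\psi\cdot W)_e=\psi_{Q'}W_e\psi_Q^{-1}.
\]
We regard $h$ as the element $(h(x_Q))_Q$ of $\cG$. Let $\cC$ be the compact set of all $W$ such that $|W_e-I|\le j^{-2}$ for every $j$ and every edge $e$ of level $j$. Define a random family by
\[
W_e=I+B_Qz_e+j^{-3}\zeta_e ,
\]
where the $\zeta_e$ are standard Gaussian elements of $\M$, independent of each other and of $\Xi$.

\begin{lemma}\label{l:W}
One can choose $j_0$, depending on $n$ but not on $h$, so that $W\in\cC$ with probability at least $1-1/n$, and the laws of $h\cdot W$ and $W$ are at distance at most $C_hn^{-1/2}$.
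\end{lemma}

\begin{proof}
By Lemma \ref{l:conn}(2), the entries of $W_e-I$ are centred Gaussian variables of variance at most $C_nj^{-6}$. Hence the probability that $W\notin\cC$ is at most $C\sum_{j\ge j_0}4^j\exp(-j^2/C_n)$, which is below $1/n$ for large $j_0$.

Define $W'$ in the same way as $W$, with $B'_Q$ in place of $B_Q$. By Lemma \ref{l:conn}(1), the laws of $W$ and $W'$ are at distance at most $C_hn^{-1/2}$. Conditionally on $\Xi$, the families $h\cdot W$ and $W'$ are Gaussian with the same covariance. Their means differ by
\[
\Delta_e=h(x_{Q'})(I+B_Qz_e)h(x_Q)^{-1}-I-B'_Qz_e .
\]
Taylor's formula gives
\[
|\Delta_e|\le C2^{-j}\,|\pi(x_Q)B_Q+b(x_Q)-B'_Q|+C_h4^{-j}(1+|B_Q|).
\]
So $\E|\Delta_e|^2\le C_hC_n4^{-j}j^{-8}$ by Lemma \ref{l:conn}(2), and $\E\sum_ej^6|\Delta_e|^2\le C_hC_n/j_0$. By \eqref{eq:gauss}, the laws of $h\cdot W$ and $W'$ are at distance at most $(C_hC_n/j_0)^{1/2}$. It remains to take $j_0\ge nC_n$.
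\end{proof}

The next lemma converts a family $W$ into a continuous map, equivariantly.

\begin{lemma}\label{l:select}
There are a Borel set $Z\supseteq\cG\times\cC$ of pairs $(\varphi,W)$ and a Borel map $\Theta\colon Z\to C(Y,K)$ with the following property. For every Lipschitz map $h\colon Y\to K$, the set $Z$ is invariant under $(\varphi,W)\mapsto(h\varphi,h\cdot W)$, and $\Theta(h\varphi,h\cdot W)=h\,\Theta(\varphi,W)$.
\end{lemma}

\begin{proof}
The set $\{(W,\psi):\psi^{-1}\cdot W\in\cC\}$ is compact and metrizable. So there is a Borel map $\psi\colon\cG\cdot\cC\to\cG$ with $\psi(W)^{-1}\cdot W\in\cC$ \cite[12.13]{Ke}. Let $Z$ consist of the pairs $(\varphi,W)\in\cG\times(\cG\cdot\cC)$ such that
\[
\sum_{j\ge j_0}\ \max_{e\text{ of level }j}|W_e-I|<\infty .
\]
It is invariant as claimed, since $|(h\cdot W)_e-I|\le|W_e-I|+|h(x_{Q'})-h(x_Q)|$.

For $(\varphi,W)\in Z$ put $g=\varphi\,\psi(\varphi^{-1}\cdot W)\in\cG$. Then $g^{-1}\cdot W\in\cC$. Hence for every edge $e=(Q,Q')$ of level $j$,
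\[
|g_{Q'}-g_Q|\le|g_{Q'}g_Q^{-1}-W_e|+|W_e-I|\le j^{-2}+|W_e-I|.
\]
The maxima of the right-hand side over the levels are summable. If $Q_j(x)\in\cQ_j$ is the cube containing $x$, it follows that $\Theta(\varphi,W)(x)=\lim_jg_{Q_j(x)}$ exists and is continuous in $x\in Y$. The map $\Theta$ is Borel because its compositions with point evaluations are. Replacing $(\varphi,W)$ by $(h\varphi,h\cdot W)$ leaves $\varphi^{-1}\cdot W$ unchanged, and so replaces $g$ by $hg$.
\end{proof}

\begin{theorem}\label{th:surface}
There is a sequence of Borel probability measures on $C(Y,K)$ that is asymptotically invariant under the restriction to $Y$ of every $C^2$ map $h\colon\R^N\to\M$ with $h(Y)\subseteq K$.
\end{theorem}

\begin{proof}
Let $\lambda_n$ be the product of the Haar measure on $\cG$ and the law of $W$. By Lemma \ref{l:W}, $\lambda_n(Z)\ge1-1/n$ and $\|h\lambda_n-\lambda_n\|\le C_hn^{-1/2}$. Condition $\lambda_n$ on $Z$ and let $\nu_n$ be the image under $\Theta$. Lemma \ref{l:select} gives $\|h\nu_n-\nu_n\|\le2C_hn^{-1/2}$.
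\end{proof}

In particular, on a compact surface one sequence of measures serves for all smooth maps, as in Theorem \ref{th:MM}.

\begin{proof}[Proof of Theorem \ref{th:pos}]
Let $Y\subseteq\M^r$ be the image of $(h_1,\dots,h_r)$. Apply Theorem \ref{th:surface} to the $r$ coordinate projections $\M^r\to\M$, and push the measures forward by the homomorphism $C(Y,K)\to C(X,K)$.
\end{proof}

\section{Plane waves and jets}\label{s:jets}

In this section and the next two, $K$ is connected and simple with trivial centre, and $\fk$ is its Lie algebra. Fix a basis $H_1,\dots,H_q$ of $\fk$ with $\exp H_a=1$ for all $a$ and $\exp(H_1/2)\ne1$. A \emph{plane wave} is a map
\[
u\colon\R^N\to K,\qquad u(x)=\exp\bigl((t+\langle\xi,x\rangle)H_a\bigr)\qquad(t\in\R,\ \xi\in\R^N,\ 1\le a\le q),
\]
and $|\xi|$ is its \emph{frequency}.

Fix an integer $k\ge2$. Constants $C$ in this section and the next depend only on $K$, $N$ and $k$, unless stated otherwise. For a cube $Q$, a length $R>0$ and a smooth map $v\colon\overline Q\to\M$, put
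\[
\|v\|_{Q,R}=\max_{0\le l\le k}R^l\sup_{\overline Q}|D^lv| .
\]
This norm increases with $Q$ and with $R$. Given $Y\subseteq\R^N$, a \emph{test function} on $Q$ is a real function of $g\in K^{Y\cap Q}$ that depends continuously on finitely many values of $g$. We write $f\circ v$ for $g\mapsto f(vg)$. A test function $f$ is \emph{$(L,R)$-regular} if
\[
|f(vg)-f(g)|\le L\|v-1\|_{Q,R}
\]
for all $g$ and all smooth $v\colon\overline Q\to K$.

Let $J$ be the group of jets of order $k-1$ at $0$ of smooth maps $\R^N\to K$, and $[v]$ the jet of $v$. It is a closed submanifold of the algebra $\M\otimes\R[y]/(y)^k$, where $y=(y_1,\dots,y_N)$, and its Lie algebra is $\fj=\fk\otimes\R[y]/(y)^k$. Being a semidirect product of $K$ and a simply connected nilpotent group, $J$ is connected and unimodular. Every $j\in J$ is the jet of exactly one map
\[
\hat\jmath(y)=c\exp p(y),
\]
where $c\in K$ and $p$ is a $\fk$-valued polynomial of degree less than $k$ with $p(0)=0$. This map depends smoothly on $j$.

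For $\varphi\in C_c^\infty(J)$, $j_0\in J$ and $Z\in\fj$, write
\[
(j_0\cdot\varphi)(j)=\varphi(j_0^{-1}j),\qquad(\varphi\cdot j_0)(j)=\varphi(jj_0^{-1}),\qquad\varphi\cdot Z=\frac{d}{dt}\Big|_{t=0}\varphi\cdot\exp(tZ),
\]
and define $Z\cdot\varphi$ similarly. For a test function $f$ put
\[
S_\varphi f(g)=\int_Jf(\hat\jmath\,g)\,\varphi(j)\,dj .
\]
The group $J$ does not act on maps $g$, but on a small cube it nearly does.

\begin{lemma}\label{l:smooth}
Let $Q=[0,\rho)^N$ with $\rho\le1$, and let $f$ be $(L,\rho)$-regular on $Q$. For every smooth $v\colon\overline Q\to K$ and every $g$, both
\[
|S_\varphi f(vg)-S_{\varphi\cdot[v]}f(g)|\qquad\text{and}\qquad|S_\varphi(f\circ v)(g)-S_{[v]\cdot\varphi}f(g)|
\]
are at most $CL\rho^k\|\varphi\|_1\|v-1\|_{Q,1}$. Here $C$ also depends on a compact set containing the support of $\varphi$ and on an upper bound for $\|v\|_{Q,1}$.
\end{lemma}

\begin{proof}
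Let $j$ be in the support of $\varphi$ and $j'=j[v]$. The map
\[
w=\hat\jmath\,v-\hat\jmath'=\hat\jmath\,(v-1)+(\hat\jmath-\hat\jmath')
\]
has zero jet, and $\|w\|_{Q,1}\le C\|v-1\|_{Q,1}$. By Taylor's formula, $v'=\hat\jmath\,v\,(\hat\jmath')^{-1}=1+w(\hat\jmath')^{-1}$ satisfies $\|v'-1\|_{Q,\rho}\le C\rho^k\|v-1\|_{Q,1}$. So
\[
|f(\hat\jmath\,vg)-f(\hat\jmath'g)|\le CL\rho^k\|v-1\|_{Q,1}.
\]
Integrating against $\varphi$ and using the right invariance of Haar measure gives the first estimate. The second is proved in the same way, with $v\hat\jmath$ and $j'=[v]j$.
\end{proof}

Fix $\kappa\in C_c^\infty(J)$ with $\kappa\ge0$ and $\int\kappa=1$. Let $\cE$ consist of the constant map $1$ and the plane waves $y\mapsto\exp(y_lH_a)$, for $1\le l\le N$ and $1\le a\le q$. The following lemma is where non-commutativity enters.

\begin{lemma}\label{l:decomp}
For every plane wave $u$ of frequency at most one there are $\varphi^u_{e,a}\in C_c^\infty(J)$ such that
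\[
[u]\cdot\kappa-\kappa=\sum_{e\in\cE}\sum_{a=1}^q(\varphi^u_{e,a}\cdot H_a)\cdot[e].
\]
Their supports lie in a fixed compact set, and their derivatives of each order are bounded independently of $u$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the space of all sums of the above form, with arbitrary $\varphi_{e,a}\in C_c^\infty(J)$. Let $\mathfrak h$ be the set of $Z\in\fj$ with $C_c^\infty(J)\cdot Z\subseteq\mathcal S$. It is a Lie subalgebra, because
\[
\varphi\cdot[Z,Z']=(\varphi\cdot Z)\cdot Z'-(\varphi\cdot Z')\cdot Z .
\]
Since $(\varphi\cdot H)\cdot[e]=(\varphi\cdot[e])\cdot\Ad([e]^{-1})H$, it contains $\Ad([e]^{-1})\fk$ for all $e\in\cE$. So it contains $\fk$ and, modulo terms of degree at least two, every $y_l[H_a,H_b]$. As $[\fk,\fk]=\fk$, these elements span the part of $\fj$ of degree one. Their iterated brackets span each higher degree modulo the next ones. Thus $\mathfrak h=\fj$.

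On a connected oriented manifold, a compactly supported form of top degree and integral zero is the differential of a compactly supported form. Invariant vector fields on $J$ preserve Haar measure. It follows that every function in $C_c^\infty(J)$ of integral zero is a finite sum of functions $\varphi\cdot Z$, and so lies in $\mathcal S$.

Now $[u]=\exp Z$ with $Z=(t+\langle\xi,y\rangle)H_a$, $|\xi|\le1$ and $0\le t\le1$. Therefore
\[
[u]\cdot\kappa-\kappa=\int_0^1\exp(\tau Z)\cdot(Z\cdot\kappa)\,d\tau .
\]
The function $Z\cdot\kappa$ is linear in $Z$ and has integral zero. Decompose it once for each element of a basis of $\fj$. Since left translations commute with right translations, this gives the required decomposition with uniform bounds.
\end{proof}

Finally, we record that a random plane wave decorrelates distant points. Let $t$ be uniform on $[0,1]$. Independently, let $\xi\in\R^N$ have a fixed smooth density compactly supported in the open unit ball.

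\begin{lemma}\label{l:decor}
Let $n_i$ be finitely many distinct points of $\Z^N$. Let $U_i$ be smooth real functions on $(\R/\Z)\times\R^N$ with $\int_0^1U_i(\tau,\xi)\,d\tau=0$. Suppose that for $|\xi|\le1$ the function $U_i$ and its $\xi$-derivatives of order at most $N+1$ are bounded by $A_i$. Then
\[
\E\Bigl|\sum_iU_i(t+\langle\xi,n_i\rangle,\xi)\Bigr|^2\le C\sum_iA_i^2 .
\]
\end{lemma}

\begin{proof}
Expand in Fourier series in the first variable. The expectation of the product of the terms $i$ and $l$ is
\[
\sum_{p\in\Z\setminus\{0\}}\E\Bigl[\widehat U_i(p,\xi)\,\overline{\widehat U_l(p,\xi)}\exp\bigl(2\pi\sqrt{-1}\,p\langle\xi,n_i-n_l\rangle\bigr)\Bigr].
\]
Integrate by parts $N+1$ times in $\xi$ when $i\ne l$, and sum over $p$ by the Cauchy--Schwarz and Bessel inequalities. This bounds the expression by $CA_iA_l(1+|n_i-n_l|)^{-N-1}$. The last factor is summable over $\Z^N$, and $2A_iA_l\le A_i^2+A_l^2$.
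\end{proof}

\section{Obstructions to invariance on sets of dimension greater than two}\label{s:witness}

The construction in this section passes from small cubes to large ones. Roughly, lowering the frequency of a plane wave by a factor $A$ multiplies the size of a test function by $A$. Averaging over $A^s$ decorrelated cubes divides it by $A^{s/2}$. The gain exceeds the loss when $s>2$.

Fix a compact set $Y\subseteq\R^N$ and an integer $n\ge0$, and put
\[
a_0=|\exp(H_1/2)-1|,\qquad\varepsilon_0=a_0/8,\qquad I=\cE\times\{1,\dots,q\},\qquad C_1=\max\{4\sqrt d/a_0,\,4|I|\}.
\]
For a dyadic cube $Q$, let $D(Q)$ be the set of $g\in K^{Y\cap Q}$ such that
\[
|g(x)-g(x')|\le\varepsilon_0\Bigl(1+\frac{|x-x'|_\infty}{\ell(Q)}\Bigr)\qquad\text{whenever }|x-x'|_\infty\le2^{-n}.
\]

\begin{definition}
An \emph{$(L,R)$-witness} on $Q$ is a finitely supported probability distribution on pairs $(u,f)$. Here $u$ is a plane wave of frequency at most $1/R$, and $f$ is an $(L,R)$-regular test function on $Q$ with $|f|\le C_1$. It is required that
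\[
\E\bigl[f(ug)-f(g)\bigr]\ge1\qquad\text{for all }g\in D(Q).
\]
\end{definition}

\begin{lemma}\label{l:step}
There are $c\in(0,1/2]$ and $C$, depending only on $K$, $N$ and $k$, with the following property. Let $Q$ be a dyadic cube, and let $R\le\ell(Q)$ and $\rho\le c$ be powers of two. Let $Q_i\subseteq Q$ be distinct dyadic cubes of side $\rho R$ whose lower corners are congruent modulo $R\Z^N$. Suppose that $Q_i$ has an $(L_i,R_i)$-witness, where $R_i\le\rho R$ is a power of two, and put $A_i=R/R_i$. If
\[
A_iL_i\rho^k\le c\quad\text{for all }i,\qquad\text{and}\qquad\sum_iw_i^2A_i^2\le c
\]
for some probability vector $(w_i)$, then $Q$ has a $(C\max_iA_i,R)$-witness.
\end{lemma}

\begin{proof}
Write the lower corners as $z+Rn_i$ with distinct $n_i\in\Z^N$. On $Q_i$ we use the coordinate $y=(x-z)/R-n_i$, in which $Q_i=[0,\rho)^N$. Jets and the operators $S_\varphi$ on $Q_i$ refer to this coordinate. We regard $e\in\cE$ as the plane wave $x\mapsto e((x-z)/R)$, of frequency at most $1/R$. Because $\exp H_a=1$, it reads $e(y)$ on every $Q_i$.

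\emph{Lowering the frequency.} Let $(u,f)$ be a pair from the witness on $Q_i$. Then $u=u_1^{A_i}$ for a plane wave $u_1$ of frequency at most $1/R$. The function $F=\sum_{l=0}^{A_i-1}f\circ u_1^l$ satisfies
\[
F\circ u_1-F=f\circ u-f,\qquad|F|\le C_1A_i .
\]
Conjugation by a plane wave of frequency at most $1/R_i$ increases $\|\cdot\|_{Q_i,R_i}$ by at most a constant factor. So $F$ is $(CA_iL_i,R_i)$-regular. In the coordinate $y$ it is therefore $(CA_iL_i,\rho)$-regular, and Lemma \ref{l:smooth} applies to it with $L\rho^k\le Cc$. Let $\E_i$ denote expectation over the pairs $(u_1,F)$.

\emph{Smoothing.} Let $g\in D(Q)$. For $j$ in the support of $\kappa$, the map $\hat\jmath$ has Lipschitz constant at most $C/R=C\rho/\ell(Q_i)$ on $Q_i$. Also $\ell(Q_i)\le\ell(Q)/2$. So $\hat\jmath\,g\in D(Q_i)$ if $c$ is small, and consequently
\[
\E_i\bigl[S_\kappa(F\circ u_1)(g)-S_\kappa F(g)\bigr]\ge1 .
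\]
For $(e,a)\in I$ define test functions
\[
G_{i,e,a}=\E_i\,S_{\varphi^{u_1}_{e,a}\cdot H_a}F,\qquad\Psi_{e,a}=\min\Bigl\{1,\Bigl|\sum_iw_iG_{i,e,a}\Bigr|\Bigr\}.
\]
Apply the second estimate of Lemma \ref{l:smooth}, then Lemma \ref{l:decomp}, then the first estimate of Lemma \ref{l:smooth}. This gives $\sum_{(e,a)\in I}G_{i,e,a}(eg)\ge1-Cc$ for every $i$. For small $c$ we conclude that
\begin{equation}\label{eq:lower}
\sum_{(e,a)\in I}\Psi_{e,a}(eg)\ge\frac34\qquad(g\in D(Q)).
\end{equation}

\emph{Decorrelation.} Now let $g\in K^{Y\cap Q}$ be arbitrary and fix $(e,a)\in I$. With $(t,\xi)$ as in Lemma \ref{l:decor}, consider the random plane wave
\[
p_a(x)=\exp\bigl((t+\langle\xi,(x-z)/R\rangle)H_a\bigr),
\]
whose frequency is at most $1/R$. By Lemma \ref{l:smooth}, $G_{i,e,a}(p_ag)$ is within $Cc$ of $U_i(t+\langle\xi,n_i\rangle,\xi)$, where
\[
U_i(\tau,\xi)=\E_i\,S_{\varphi(\tau,\xi)}F(g),\qquad
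\varphi(\tau,\xi)=(\varphi^{u_1}_{e,a}\cdot H_a)\cdot\exp(\tau H_a)\cdot[\exp(\langle\xi,y\rangle H_a)].
\]
The function $\varphi(\tau,\xi)$ is the $\tau$-derivative of a function of period one, so $U_i$ has mean zero in $\tau$. For $|\xi|\le1$, the $\xi$-derivatives of $\varphi(\tau,\xi)$ of order at most $N+1$ are bounded in $L^1(J)$. Those of $U_i$ are thus bounded by $CA_i$. Lemma \ref{l:decor}, applied to $w_iU_i$, yields
\[
\E\,\Psi_{e,a}(p_ag)\le C\sqrt c+Cc .
\]
For small $c$ this is at most $1/(8|I|)$. The function $\Psi_{e,a}(p_ag)$ is uniformly continuous in $(t,\xi)$, uniformly in $g$. So we may replace the law of $(t,\xi)$ by a finitely supported one for which
\begin{equation}\label{eq:upper}
\sum_{(e,a)\in I}\E\,\Psi_{e,a}(p_ag)\le\frac14\qquad\text{for all }g .
\end{equation}

\emph{The new witness.} Choose $(e,a)\in I$ uniformly. With probability $1/2$ each, take the pair $(e,4|I|\Psi_{e,a})$ or the pair $(p_a,-4|I|\Psi_{e,a})$. By \eqref{eq:lower} and \eqref{eq:upper}, the expected increment at $g\in D(Q)$ is
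\[
2\sum_{(e,a)\in I}\bigl(\Psi_{e,a}(eg)-\E\,\Psi_{e,a}(p_ag)\bigr)\ge1 .
\]
It remains to check regularity. Let $\delta=\|v-1\|_{Q,R}$. If $\delta\le1$, then for each $\varphi=\varphi^{u_1}_{e,a}\cdot H_a$ we have $\|\varphi\cdot[v]-\varphi\|_1\le C\delta$. Lemma \ref{l:smooth} then gives
\[
|G_{i,e,a}(vg)-G_{i,e,a}(g)|\le C(A_i+c)\delta\le CA_i\delta .
\]
If $\delta>1$, use $0\le\Psi_{e,a}\le1$. So $\Psi_{e,a}$ is $(C\max_iA_i,R)$-regular.
\end{proof}

For $g\in K^Y$ write
\[
\omega_n(g)=\sup\{|g(x)-g(x')|:\ x,x'\in Y,\ |x-x'|_\infty\le2^{-n}\}.
\]
The point of the next result is that its constants depend neither on $n$ nor on $Y$.

\begin{proposition}\label{p:core}
Let $2<s<3$. There are $k$, $\Lambda$ and $L$, depending only on $K$, $N$ and $s$, with the following property. Let $Y\subseteq[0,1]^N$ be compact, and let $\mu$ be a Borel probability measure on $Y\cap[0,1)^N$ with $\mu(Q)\le\ell(Q)^s$ for all dyadic cubes $Q$. Then for every $n$ there is a finitely supported distribution on pairs $(u,f)$ such that
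\begin{enumerate}
\item[$(1)$] $u$ is a plane wave of frequency at most $\Lambda$;
\item[$(2)$] $f$ is an $(L,1)$-regular test function on $[0,1)^N$ with $|f|\le C_1$;
\item[$(3)$] $\E[f(ug)-f(g)]\ge1$ whenever $\omega_n(g)\le\varepsilon_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\theta$ with $1/s<\theta<1/2$, and put
\[
\eta=\frac{(1-2\theta)(s\theta-1)}{2N}.
\]
Choose $k$ with $\eta k\ge(N+2)(N+4)+1$. Then take $m_0>0$ so small, in terms of $K,N,s,\theta,k$, that the inequalities below hold for all $m\le m_0$.

For a dyadic cube $Q\subseteq[0,1)^N$ of positive mass, let $R(Q)$ be the largest power of two not exceeding $\mu(Q)^\theta$. Note that $R(Q)\le\ell(Q)^{s\theta}\le\ell(Q)$. We claim:
\begin{equation}\label{eq:claim}
\text{if }0<m=\mu(Q)\le m_0,\text{ then $Q$ has an }(m^{-N-3},R(Q))\text{-witness.}
\end{equation}
Write $R=R(Q)$.

First suppose that $\ell(Q)\le2^{-n}$. There are $x,x'\in Y\cap Q$ with $|x-x'|_\infty\ge R$. Otherwise $Y\cap Q$ would meet at most $2^N$ dyadic cubes of side $R$, giving $m\le2^Nm^{s\theta}$, which is false for small $m$. Take a plane wave $u$ of frequency at most $1/R$ with $u(x)=\exp(H_1/2)$ and $u(x')=1$, and let
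\[
f(g)=\frac2{a_0}\,|g(x)-g(x')| .
\]
This function is $(4/a_0,R)$-regular and bounded by $C_1$. For $g\in D(Q)$ we have $|g(x)-g(x')|\le2\varepsilon_0$, so $f(ug)-f(g)\ge(2/a_0)(a_0-4\varepsilon_0)=1$. This proves \eqref{eq:claim} for such cubes.

For larger cubes we use induction on $\ell(Q)$. Let $\rho$ be the largest power of two not exceeding $m^\eta$. The dyadic subcubes of $Q$ of side $\rho R$ fall into $\rho^{-N}$ classes according to their lower corner modulo $R\Z^N$. Each class has at most $R^{-N}$ members, and some class has mass at least $\rho^Nm$. Remove from it the cubes of mass less than $\rho^NR^Nm/2$. Let $Q_i$ be the remaining cubes, $m_i$ their masses, and $m'=\sum_im_i$. Then
\[
m'\ge\tfrac12\rho^Nm\ge2^{-N-1}m^{1+N\eta},\qquad m^{N+2}\le m_i\le R^s\le m^{s\theta}.
\]
The lower bound on $m_i$ uses $1+N\eta+N\theta<N+2$.

By induction, $Q_i$ has an $(L_i,R_i)$-witness with $L_i=m_i^{-N-3}$ and $R_i=R(Q_i)\le\rho R$. We have
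\[
A_i=R/R_i\le2Rm_i^{-\theta}\le m^{-N-2},\qquad
A_iL_i\rho^k\le m^{\eta k-(N+2)(N+4)}\le m .
\]
With $w_i=m_i/m'$,
\[
\sum_iw_i^2A_i^2\le\frac{4R^2}{m'}\max_im_i^{1-2\theta}\le2^{N+3}\,m^{2\theta-1-N\eta+s\theta(1-2\theta)}=2^{N+3}m^{N\eta}.
\]
So Lemma \ref{l:step} applies. Since $C\max_iA_i\le m^{-N-3}$, it proves \eqref{eq:claim}.

Finally, fix a power of two $\ell_0\le1$ with $\ell_0^s\le m_0$. Some dyadic cube $Q_0$ of side $\ell_0$ has mass between $\ell_0^N$ and $m_0$. Its witness has the required properties, with $\Lambda=2\ell_0^{-N\theta}$ and $L=\ell_0^{-N(N+3)}$.
\end{proof}

\section{Finitely generated groups of continuous maps}\label{s:neg}

A given subgroup of $C(X,K)$ need not contain any plane wave. We show that, after a change of gauge, plane waves appear when the subgroup is examined at small scales.

Call a smooth map $\Phi=(\Phi_1,\dots,\Phi_r)\colon O\to K^r$, defined on an open ball $O\subseteq\R^N$, a \emph{slice} if $(c,x)\mapsto c\Phi(x)c^{-1}$ is a diffeomorphism of $K\times O$ onto an open subset of $K^r$.

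\begin{lemma}\label{l:reduce}
Let $h_1,\dots,h_r$ be as in Theorem \ref{th:neg}, and suppose that they preserve a mean on $\B(C(X,K))$. Then there are a slice $\Phi\colon O\to K^r$ and a compact set $Y\subseteq O$ of Hausdorff dimension greater than two such that:
\begin{enumerate}
\item[$(1)$] $\Phi_1(x),\dots,\Phi_r(x)$ generate a dense subgroup of $K$ for every $x\in Y$;
\item[$(2)$] $\Phi_1,\dots,\Phi_r$ preserve a mean on $\B(C(Y,K))$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tuple generating a dense subgroup of $K$ has trivial stabilizer under conjugation. By the slice theorem \cite[Ch.~VI]{Br}, it lies in the open set associated with some slice. Cover $X$ by finitely many closed sets, each mapped into one such open set. One of them, $X'$, has image in $K^r/K$ of Hausdorff dimension greater than two. On $X'$ we have
\[
h_l(x)=c(x)\,\Phi_l(\iota(x))\,c(x)^{-1}\qquad(1\le l\le r)
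\]
with continuous $c\colon X'\to K$ and $\iota\colon X'\to O$. Put $Y=\iota(X')$. Then (1) holds. The map $Y\to K^r/K$ induced by $\Phi$ is Lipschitz, so $Y$ has Hausdorff dimension greater than two.

The continuous map $g\mapsto c^{-1}\,g|_{X'}$ carries the given mean to a mean on $\B(C(X',K))$ invariant under the maps $\Phi_l\circ\iota$. Composition with $\iota$ identifies $C(Y,K)$ with a closed subgroup of the Polish group $C(X',K)$. Its right cosets have a Borel selector $\beta$ \cite[12.17]{Ke}. The Borel map $g\mapsto g\beta(g)^{-1}$ takes values in $C(Y,K)$ and commutes with left multiplication by that subgroup. Pushing the mean forward once more gives (2).
\end{proof}

\begin{lemma}\label{l:blowup}
Let $\Phi\colon O\to K^r$ be a slice and $\Gamma\le C^\infty(O,K)$ the group generated by its components. Suppose that the values of $\Gamma$ at $z\in O$ are dense in $K$. Let $z_i\to z$ and $\ell_i\to0$ with $\ell_i>0$, and put $\gamma^{(i)}(y)=\gamma(z_i+\ell_iy)$. Given $k$, $\varepsilon>0$ and finitely many plane waves, there are arbitrarily large $i$ such that each of these plane waves is within $\varepsilon$ of some $\gamma^{(i)}$, $\gamma\in\Gamma$, in $C^k([0,1]^N)$.
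\end{lemma}

\begin{proof}
Fix a non-principal ultrafilter on the indices $i$. Let $\cL$ be the set of $u\in C^k([0,1]^N,K)$ whose distance to $\{\gamma^{(i)}:\gamma\in\Gamma\}$ tends to zero along it. This is a closed subgroup, and we must show that it contains all plane waves. It contains the constants $\gamma(z)$, and hence all constants.

Let $\ft$ be the Lie algebra of a maximal torus. Let $\mathcal V$ be the set of linear maps $\lambda\colon\R^N\to\ft$ such that $\exp(\tau\lambda)\in\cL$ for every real $\tau$. It is a linear space invariant under the Weyl group. Every element of $\fk$ is conjugate to an element of $\ft$, so it suffices to prove that $\mathcal V=\Hom(\R^N,\ft)$.

Call an element of $K$ \emph{regular} if the Lie algebra of its centralizer is a Cartan subalgebra. Suppose that $\gamma(z)$ is regular. Near $z$ we can then write $\gamma=c\exp(\vartheta)c^{-1}$, with $c$ and $\vartheta$ smooth and taking values in $K$ and $\ft$. Fix $\tau\in\R$ and let $p_i=\lfloor\tau/\ell_i\rfloor$. Then
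\[
p_i\bigl(\vartheta(z_i+\ell_iy)-\vartheta(z_i)\bigr)\to\tau D\vartheta(z)y,\qquad c(z_i+\ell_iy)\to c(z)
\]
in $C^k$, and $\exp(p_i\vartheta(z_i))$ converges along the ultrafilter. So $(\gamma^{p_i})^{(i)}$ converges along the ultrafilter to $\exp(\tau D\vartheta(z)y)$, multiplied on both sides by constants. Hence $D\vartheta(z)\in\mathcal V$.

We claim that for each non-zero $v\in\R^N$ one can choose $\gamma$ so that $D\vartheta(z)v\ne0$. Consider the cocycle
\[
b(\gamma)=\partial_v\gamma(z)\,\gamma(z)^{-1}\in\fk,\qquad b(\gamma\gamma')=b(\gamma)+\Ad(\gamma(z))b(\gamma').
\]
For regular $\gamma(z)$, the orthogonal projection of $b(\gamma)$ onto the centralizer of $\gamma(z)$ in $\fk$ is $\Ad(c(z))D\vartheta(z)v$. So we need this projection to be non-zero.

If $b$ were bounded, the associated affine isometric action on $\fk$ would have a fixed point $Z$. Then $\partial_v\Phi_l(z)=Z\Phi_l(z)-\Phi_l(z)Z$ for all $l$, which is impossible for a slice. So there are $\gamma_n\in\Gamma$ with $|b(\gamma_n)|\to\infty$. We may assume that $\gamma_n(z)\to k_0\in K$ and $b(\gamma_n)/|b(\gamma_n)|\to Z_0\ne0$. The regular elements whose centralizer is not orthogonal to $Z_0$ form a non-empty open subset of $K$. Choose $\gamma'\in\Gamma$ with $k_0\gamma'(z)$ in this set. As $b(\gamma_n\gamma')-b(\gamma_n)$ is bounded, $\gamma=\gamma_n\gamma'$ proves the claim for large $n$.

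Thus the functionals $\beta\circ\lambda$, with $\lambda\in\mathcal V$ and $\beta$ a root, span the dual of $\R^N$. Subtracting from $\lambda$ its reflection in $\beta$ shows that $\mathcal V$ contains $y\mapsto\beta(\lambda(y))\beta^\vee$. Since $K$ is simple, the Weyl orbit of $\beta^\vee$ spans $\ft$. Therefore $\mathcal V=\Hom(\R^N,\ft)$.
\end{proof}

We can now prove the second of the two results about finitely many maps.

\begin{proof}[Proof of Theorem \ref{th:neg}]
Suppose that there is an invariant mean. Take $\Phi$ and $Y$ from Lemma \ref{l:reduce}, and let $\Gamma$ be generated by the $\Phi_l$. Choose $2<s<s'<3$ with $s'$ less than the Hausdorff dimension of $Y$. By Frostman's lemma \cite[Thm.~8.8]{Ma}, $Y$ carries a probability measure $\mu$ with $\mu(Q)\le C\ell(Q)^{s'}$ for all dyadic cubes.

The ratio $\mu(Q)/\ell(Q)^s$ tends to zero uniformly as $\ell(Q)\to0$. So for each $i$ some cube $Q_i$ maximizes it among the dyadic cubes of side at most $2^{-i}$. For every dyadic $Q\subseteq Q_i$,
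\[
\mu(Q)/\mu(Q_i)\le(\ell(Q)/\ell(Q_i))^s .
\]
After rescaling $Q_i$ to $[0,1)^N$, the set $Y\cap\overline Q_i$ and the normalized restriction of $\mu$ to $Q_i$ thus satisfy the hypothesis of Proposition \ref{p:core}. Let $k,\Lambda,L$ be the constants from that proposition; they do not depend on $i$. Passing to a subsequence, we may assume that the lower corners of the $Q_i$ converge to a point $z\in Y$.

The plane waves of frequency at most $\Lambda$ form a compact subset of $C^k([0,1]^N)$. Apply Lemma \ref{l:blowup} to a fine enough finite net in it. We obtain an index $i$ and $\gamma_1,\dots,\gamma_P\in\Gamma$ such that every such plane wave $u$ satisfies
\[
\|\gamma^{(i)}_{p}u^{-1}-1\|_{[0,1)^N,1}\le\frac1{4L}
\]
for some $p=p(u)$. From now on we use the rescaled coordinate on $\overline Q_i$, and compute $\omega_n$ on $Y\cap\overline Q_i$.

For each $n$ take the distribution given by Proposition \ref{p:core}, and put $F_p^n=\E[f\,1_{\{p(u)=p\}}]$. These are continuous functions on $C(Y,K)$, bounded by $C_1$. Regularity gives $|f(\gamma_{p(u)}g)-f(ug)|\le1/4$, so
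\begin{equation}\label{eq:depth}
\sum_{p=1}^P\bigl(F^n_p(\gamma_pg)-F^n_p(g)\bigr)\ge\frac34\qquad\text{whenever }\omega_n(g)\le\varepsilon_0 .
\end{equation}

It remains to let the depth $n$ depend on $g$. Take a Lipschitz function $\chi\colon[0,\infty)\to[0,1]$ equal to $0$ on $[0,\varepsilon_0/2]$ and to $1$ on $[\varepsilon_0,\infty)$, and put
\[
\tau(g)=\sum_{n\ge0}\chi(\omega_n(g)).
\]
For continuous $g$ the numbers $\omega_n(g)$ decrease to zero. So $\tau$ is a finite Borel function on $C(Y,K)$, and $\omega_n(g)\le\varepsilon_0$ for all $n\ge\tau(g)$. Each $\gamma_p$ is Lipschitz, whence $|\omega_n(\gamma_pg)-\omega_n(g)|=O(2^{-n})$ uniformly in $g$. Thus $|\tau(\gamma_pg)-\tau(g)|\le C_2$ for some constant $C_2$. For $T>0$ define bounded Borel functions
\[
F_p(g)=\frac1T\int_{\tau(g)}^{\tau(g)+T}F_p^{\lceil t\rceil}(g)\,dt .
\]
By \eqref{eq:depth}, every $g\in C(Y,K)$ satisfies
\[
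\sum_{p=1}^P\bigl(F_p(\gamma_pg)-F_p(g)\bigr)\ge\frac34-\frac{2PC_1C_2}{T}.
\]
For large $T$ the right-hand side is positive. A $\Gamma$-invariant mean vanishes on the left-hand side, so this contradicts Lemma \ref{l:reduce}(2).
\end{proof}

\section{Malliavin--Malliavin amenability of groups of maps}\label{s:main}

Let $K$ now be any non-abelian compact connected Lie group. It has a simple quotient $\bar K$ with trivial centre, which we also realize in an orthogonal group. Fix a non-zero $H$ in the Lie algebra of $\bar K$. Fix also a non-degenerate compact interval $\mathbb I$ on which $t\mapsto\tr\exp(tH)$ has non-vanishing derivative.

Constant maps $X\to\bar K$ lift to $K$, and so do the maps $\exp(fH)$ for $f\colon X\to\mathbb I$, with the same regularity. A mean on $\B(C(X,K))$ invariant under some maps pushes forward to a mean on $\B(C(X,\bar K))$ invariant under their images. We need one well-known fact.

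\begin{lemma}\label{l:dense}
For some $r$ there is a non-empty open set of tuples in $\bar K^r$, each of which generates a dense subgroup.
\end{lemma}

\begin{proof}
By Jordan's theorem there is an integer $P\ge1$ such that $P$-th powers commute in every finite subgroup of $\bar K$. Choose a tuple that acts irreducibly on the Lie algebra and includes two elements whose $P$-th powers do not commute. Both conditions are open. The closed subgroup generated by such a tuple is infinite. Its Lie algebra is therefore a non-zero invariant subspace, and so is the whole Lie algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(1)$\Rightarrow$(2). By Freudenthal's theorem \cite[Thm.~1.13.2]{En}, $X$ is the limit of an inverse sequence of compact polyhedra of dimension at most two, with piecewise linear bonding maps. These maps are Lipschitz. Let $\pi_i$ be the projection of $X$ to the $i$-th polyhedron. The maps $h\circ\pi_i$, where $i$ is arbitrary and $h\colon\pi_i(X)\to K$ is Lipschitz, form a subgroup $\Gamma$ of $C(X,K)$.

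This subgroup is dense. Indeed, approximate the matrix entries of a given map by the Stone--Weierstrass theorem, and compose with a smooth retraction of a neighbourhood of $K$ onto $K$. Every finite subset of $\Gamma$ factors through a single $\pi_i$, so it satisfies the hypothesis of Theorem \ref{th:pos}. A diagonal argument now gives a sequence of measures asymptotically invariant under a countable dense subgroup of $\Gamma$.

(2)$\Rightarrow$(3). Take an ultralimit.

(3)$\Rightarrow$(1). Suppose that $\dim X\ge3$ and that a dense subgroup of $C(X,K)$ preserves a mean. Its image $\Gamma$ in $C(X,\bar K)$ preserves a mean too. The closure of $\Gamma$ contains the constants and the maps $\exp(fH)$ with $f\colon X\to\mathbb I$ continuous.

Fix a metric on $X$. There is $\delta>0$ such that no continuous map from $X$ onto a compact metric space of dimension at most two has all its fibres of diameter less than $\delta$ \cite[Sect.~1.10]{En}. Choose finitely many continuous functions $f_l\colon X\to\mathbb I$ that separate all pairs of points at distance at least $\delta$. By compactness, the traces of any sufficiently close approximations $h_l\in\Gamma$ to $\exp(f_lH)$ still separate all such pairs. Add to the $h_l$ elements of $\Gamma$ close to a constant tuple from Lemma \ref{l:dense}.

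We obtain $h_1,\dots,h_r\in\Gamma$ whose values generate a dense subgroup at every point, and for which the map $X\to\bar K^r/\bar K$ has fibres of diameter less than $\delta$. Its image has covering dimension at least three. By Szpilrajn's theorem \cite[Ch.~VII]{HW}, it has Hausdorff dimension at least three. This contradicts Theorem \ref{th:neg}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:holder}]
Let $D=\dim X$. The joint image of finitely many $\alpha$-H\"older maps can be covered by $O(\delta^{-D/\alpha})$ sets of diameter $\delta$. If $D\le2\alpha$, Theorem \ref{th:pos} therefore gives an invariant mean for every finite set of such maps. By weak$^*$ compactness, one mean is invariant under all of them.

Suppose that $D>2\alpha$. The space $X$ with the metric $\operatorname{dist}^\alpha$ has Hausdorff dimension $D/\alpha>2$, and it has a bi-Lipschitz embedding $(f_1,\dots,f_P)$ into some $\R^P$. For $\alpha<1$ this is Assouad's theorem \cite{As}, and for $\alpha=1$ a smooth embedding will do. After an affine change, all $f_l$ take values in $\mathbb I$. Let $h_1,\dots,h_r$ consist of the $\alpha$-H\"older maps $\exp(f_lH)$ and a constant tuple from Lemma \ref{l:dense}.

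The value $f_l(x)$ is a Lipschitz function of $\tr\exp(f_l(x)H)$, and hence of the image of $x$ in $\bar K^r/\bar K$. So the image of $X$ has Hausdorff dimension at least $D/\alpha$. By Theorem \ref{th:neg}, the $h_l$ preserve no mean, and neither do their $\alpha$-H\"older lifts to $K$.
\end{proof}

\section{Summary of questions}\label{s:q}

\begin{enumerate}
\item[(1)] Theorem \ref{th:pos} uses covering numbers and Theorem \ref{th:neg} uses Hausdorff dimension. For tuples generating a dense subgroup at every point, what is the exact condition on the image in $K^r/K$? Does finite two-dimensional Hausdorff measure suffice for an invariant mean?
\item[(2)] The random maps of Section \ref{s:pos} are only shown to be continuous. We therefore do not settle the part of Question (5)(c) of \cite{PS} that concerns $C^k(X,K)$ with $k\ge1$, and $H^k(X,K)$, when $\dim X\le2$. The case of finite energy paths is raised in \cite{P23}.
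\item[(3)] Does Theorem \ref{th:main} remain true for all compact Hausdorff spaces, with nets in place of sequences?
\end{enumerate}

\end{document}
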